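\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\FD}{\mathfrak{D}}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\hx}{\widehat{x}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\hm}{\widehat{m}}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\curl}{curl}

\title[Local existence for a self-gravitating liquid]{A Short Proof of Local Existence for a Compressible, Self-Gravitating Liquid with Free Surface Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

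\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ginsberg, Lindblad and Luo on the local existence of a compressible, self-gravitating liquid with a free boundary. We let the flow map solve a tangential heat equation driven by the velocity at a slightly earlier time. The delay turns the approximate problem into finitely many linear problems with smooth coefficients, and the dissipation absorbs the error that the delay creates. The proof needs no assumption that the liquid is nearly incompressible, and the velocity keeps its initial Sobolev regularity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a body of inviscid barotropic fluid, surrounded by vacuum, which at time $t$ fills a bounded domain $\D_t\subset\R^3$. Its velocity $V$, density $\rho$ and pressure $p$ satisfy
\begin{equation}\label{euler}
\rho(\pa_t+V\cdot\nabla)V+\nabla p+\rho\nabla\phi=0,\qquad
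(\pa_t+V\cdot\nabla)\rho+\rho\div V=0\qquad\text{in }\D_t,
\end{equation}
where $\phi$ is the Newtonian potential
\begin{equation}\label{potential}
\phi(t,x)=\frac{\gamma}{4\pi}\int_{\D_t}\frac{\rho(t,x')\,dx'}{|x-x'|}.
\end{equation}
The sign of the real constant $\gamma$ plays no role. The normalization in \cite{GLL} is $\gamma=1$, and $\gamma<0$ gives an attracting force. The boundary conditions are
\begin{equation}\label{bc}
p=0\ \text{ on }\pa\D_t,\qquad \pa_t+V\cdot\nabla\ \text{ is tangent to }\ {\textstyle\bigcup_t}\,\{t\}\times\pa\D_t .
\end{equation}
The density is a given smooth function $\rho(p)$, with $\rho>0$ and $\rho'>0$, on an open interval containing $p=0$. (A law given only for $p\geq0$ is first extended smoothly past $0$.) In particular the boundary density $\overline\rho=\rho(0)$ is positive, which distinguishes a liquid from a gas.

We prescribe $\D_0$, $V_0$ and $\rho_0$ at $t=0$, with $\rho_0$ taking values in a compact subset of the range of $\rho(p)$. The equations then formally determine the material derivatives of the solution at $t=0$. The data satisfy the \emph{compatibility conditions to order $r-1$} if
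\begin{equation}\label{compat}
(\pa_t+V\cdot\nabla)^j(\rho-\overline\rho)\big|_{t=0}\in H^1_0(\D_0),\qquad j=0,\dots,r-1.
\end{equation}
With $n$ the outward unit normal, the \emph{Taylor sign condition} is
\begin{equation}\label{taylor}
-n\cdot\nabla p\geq\delta>0\qquad\text{on }\pa\D_0\text{ at }t=0.
\end{equation}
Let $\Omega$ be the unit ball in $\R^3$. We prove the following.

\begin{theorem}\label{main}
Let $r\geq8$ be an integer and let $x_0\in H^{r+1}(\Omega)$ be a diffeomorphism of $\oO$ onto $\overline{\D}_0$. Suppose that $V_0,\rho_0\in H^r(\D_0)$ satisfy \eqref{compat} and \eqref{taylor}. Then there are $T>0$ and a classical solution of \eqref{euler}--\eqref{bc} on $[0,T]$ with these data. Its flow maps $x(t,\cdot):\oO\to\overline\D_t$ are diffeomorphisms, and
\[
{\sup}_{\,0\leq t\leq T}\big(\|x(t,\cdot)\|_{H^r(\Omega)}+\|V(t,\cdot)\|_{H^r(\D_t)}+\|\rho(t,\cdot)\|_{H^r(\D_t)}\big)<\infty .
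\]
Apart from $r$, $\gamma$ and the equation of state, $T$ depends only on a bound for $\|x_0\|_{H^r}+\|V_0\|_{H^{r-1}}+\|\rho_0\|_{H^{r-1}}$ and on the nondegeneracy of the data, that is, on $\delta$, the Lipschitz constant of $x_0^{-1}$, and the compact set containing the values of $\rho_0$.
\end{theorem}

This contains the main theorem of Ginsberg, Lindblad and Luo \cite[Theorem 1.1]{GLL}, whose statement leaves the nondegeneracy constants implicit. They assume in addition that $\rho'$ and its derivatives are small. They also obtain $V(t,\cdot)$ only in the space $H^{(r-1,1/2)}\supset H^r$ of functions with $r-1$ derivatives and a further half tangential derivative. Like theirs, our theorem asserts existence, and we do not treat uniqueness or continuous dependence.

Without self-gravity, solutions were constructed by Lindblad \cite{L05} and Trakhinin \cite{T09} using Nash--Moser iteration, and by Coutand, Hole and Shkoller \cite{CHS} through surface tension and artificial viscosity. Nordgren \cite{N08} treated the incompressible self-gravitating liquid. Both \cite{N08} and \cite{GLL} rest on the tangential smoothing of Coutand and Shkoller \cite{CS}. The fluid part of \cite{GLL} was later simplified by Ginsberg and Lindblad \cite{GL}, and by C.~Luo and J.~Zhang \cite{LZ} for a liquid in a constant gravitational field. These two papers are the closest to ours. Each of them smooths the coefficients tangentially and must then solve a nonlinear smoothed problem. Recently T.~Luo and R.~Zhang \cite{LZ26} proved Hadamard well-posedness without gravity at much lower regularity. They use a regularized forward Euler scheme, with boundary corrections that maintain the compatibility conditions.

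The proof below has no fixed point argument, no fractional derivatives, no commutators with smoothing operators and no higher order estimates for a wave equation. It also never corrects the data to restore compatibility. Beyond calculus in Sobolev spaces and the heat flow on the sphere, the only result we quote is elliptic regularity for the Dirichlet problem with smooth coefficients.

Most of the ingredients are known, and our contribution is the scheme that combines them. The boundary energy and the pointwise div-curl inequality are due to Christodoulou and Lindblad \cite{CL}. The good unknowns are Alinhac's \cite{A}. We use them as in Masmoudi and Rousset \cite{MR}, Gu and Wang \cite{GW}, and \cite{LZ}, and the cancellation in \eqref{flux} below appears in \cite{GW}. Gu and Wang also add a parabolic term, along the magnetic field, to the equation for the flow map. Wang and Xin \cite{WX} use an artificial viscosity for the surface together with a source term that compensates for it at $t=0$. Starting from an approximate solution built from the Taylor coefficients is standard for hyperbolic boundary problems, see \cite{A,T09}. Replacing a fixed point argument by a time delay is Tonelli's classical device, and was used for the Navier--Stokes equations in \cite{CKN}.

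\subsection{Outline of the construction}
In Lagrangian coordinates the unknowns are the flow map $x$, the velocity $V$ and the enthalpy $h$. They satisfy
\begin{equation}\label{lag}
D_tx=V,\qquad D_tV+\nabla h=G,\qquad \sigma(h)D_th+\div V=0,\qquad h|_{\pa\Omega}=0 .
\end{equation}
Here $\sigma>0$, while $\nabla$, $\div$ and the gravitational field $G$ are determined by $x$. Let $\Delta_R$ be the angular Laplacian and write $u^-(t)=u(t-\ve)$. We replace \eqref{lag} by
\begin{equation}\label{model}
D_tx-\ve\Delta_Rx=V^-,\qquad D_tV+\nabla h=G,\qquad \sigma(h^-)D_th+\div V=0,\qquad h|_{\pa\Omega}=0 .
\end{equation}
If the solution is known up to time $t_0$, the first equation gives $x$ up to time $t_0+\ve$. The remaining equations are then linear in $(V,h)$. To start the process we use a smoothed Taylor polynomial of the formal solution on a short initial interval, and add its error to \eqref{model} as a source term. All approximate solutions are therefore $C^\infty$, and each linear problem has zero data in the past.

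\subsection{The energy estimate}
Let $\xi$ be an angular derivative of $x$ of top order, and let $\psi$ be its normal component on $\pa\Omega$. The Taylor sign condition puts $\int_{\pa\Omega}\psi^2$ into the energy. The heat term contributes the dissipation $\ve\int_{\pa\Omega}|R\psi|^2$, where $R$ is the angular gradient. The delay produces a boundary term that pairs $\psi$ with a top order derivative of $V-V^-$, and we move one derivative onto $\psi$. What remains of $V-V^-$ is $O(\ve)$ in $L^2(\Omega)$ and $O(1)$ in $H^1(\Omega)$, hence $O(\ve^{1/2})$ in $L^2(\pa\Omega)$. This is exactly the size that the dissipation can absorb. The details are in Section \ref{energysec}.

\section{Lagrangian coordinates and tangential vector fields}\label{lagsec}

For a map $x(t,y)$, $y\in\oO$, let $D_t$ be the time derivative at fixed $y$. Summing over repeated indices, put
\[
A^a_i=\frac{\pa y^a}{\pa x^i},\qquad \nabla_i=A^a_i\frac{\pa}{\pa y^a},\qquad \kappa=\det\pa_yx .
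\]
The operators $\div$ and $\curl$ are formed with $\nabla$. After a reflection of $\Omega$ we may assume that $\det\pa_yx_0>0$. From now on $V_0$ and $\rho_0$ are regarded as functions of $y$.

\subsection{The enthalpy and the gravitational field}
Let $h=\int_0^p dq/\rho(q)$ and $\sigma(h)=d\log\rho/dh>0$, and let $h_0$ be the initial enthalpy. We modify $\sigma$ outside a fixed neighborhood of the range of $h_0$ so that it is smooth and positive on $\R$ and constant near $\pm\infty$. Our solution will stay in this neighborhood. Put $m=\rho_0\det\pa_yx_0\in H^r(\Omega)$ and
\begin{equation}\label{Gdef}
G[x,m](t,y)=\int_\Omega\K\big(x(t,y)-x(t,y')\big)\,m(y')\,dy',\qquad \K(z)=\frac{\gamma z}{4\pi|z|^3}.
\end{equation}
The third equation in \eqref{lag} says that $D_t(\rho\kappa)=0$. Thus $\rho\kappa=m$ and $G[x,m]=-\nabla\phi$. It therefore suffices to solve \eqref{lag} with $G=G[x,m]$ and data $(x_0,V_0,h_0)$. The condition \eqref{taylor} gives a positive lower bound for $-\pa_\nu h_0$ on $\pa\Omega$, where $\pa_\nu$ is the radial derivative in $y$.

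\subsection{The compatibility conditions}
The Taylor coefficients at $t=0$ of a formal solution are determined recursively by
\begin{equation}\label{jets}
x_{k+1}=V_k,\qquad V_{k+1}=D_t^k(G-\nabla h)\big|_{t=0},\qquad h_{k+1}=-D_t^k\big(\sigma(h)^{-1}\div V\big)\big|_{t=0}.
\end{equation}
We check in Appendix \ref{dataapp} that $V_k,h_k\in H^{r-k}(\Omega)$ for $k\leq r-1$. By the chain rule, \eqref{compat} means that
\begin{equation}\label{compat2}
h_k\in H^1_0(\Omega),\qquad k=0,\dots,r-1 .
\end{equation}

\subsection{Tangential vector fields and norms}
Let $R_1,R_2,R_3$ be the rotation fields $y^a\pa_{y^b}-y^b\pa_{y^a}$, $a<b$, acting on each Cartesian component. Put $R=(R_1,R_2,R_3)$ and $\Delta_R=R_iR_i$. We give $H^k=H^k(\Omega)$ its rotation invariant inner product. The $R_i$ are then skew-symmetric on every $H^k$, and also on $L^2(\pa\Omega)$.

The letter $Z$ stands for any of $D_t,R_1,R_2,R_3$, and $Z^I$ for a product of $|I|$ of them. We write $\FD^n$ for any product of $n$ factors chosen from the $Z$ and the $\pa_{y^a}$, and call $n$ its order. At a fixed time, let
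\[
\|u\|_s^2={\sum}_{j\leq s}\|D_t^ju\|_{H^{s-j}}^2,\qquad |u|_\pa=\|u\|_{L^2(\pa\Omega)}.
\]
Then $\|\FD^nu\|_{L^2}\lesssim\|u\|_n$ and $\|\FD^nu\|_{L^\infty}\lesssim\|u\|_{n+2}$. By the Leibniz and chain rules it follows that
\begin{equation}\label{algebra}
\|bu\|_j\lesssim\|b\|_n\|u\|_j,\qquad \|\Phi(b)\|_n\leq C(\|b\|_n),\qquad n\geq4,\quad j\leq n,
\end{equation}
if $b$ stays in a compact subset of the domain of the smooth function $\Phi$. We will also use the trace inequality
\begin{equation}\label{trace}
|u|_\pa^2\lesssim\|u\|_{L^2}\|u\|_{H^1}.
\end{equation}

Products of top order are handled by the following \emph{counting rule}. Let $s\geq7$, and consider a product of derivatives of functions bounded in $\|\cdot\|_{s-1}$, in which any two of the orders add up to at most $s+2$. Since $\lfloor(s+2)/2\rfloor\leq s-3$, every factor but the highest is bounded in $L^\infty$. So the product is controlled in $L^2$ by its highest factor.

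In Sections \ref{ellsec}, \ref{gravsec} and \ref{energysec} we assume that $s\geq7$ and
\begin{equation}\label{xbound}
\|x\|_{s-1}\leq K,\qquad |x(t,y)-x(t,y')|\geq K^{-1}|y-y'|,\qquad\kappa>0 ,
\end{equation}
and the constants there depend only on $K,s,\gamma$ and $\sigma$. Under \eqref{xbound} the counting rule gives
\begin{equation}\label{coeff}
\|A\|_{j-1}+\|\kappa^{-1}\|_{j-1}\lesssim1+\|x\|_j,\qquad 1\leq j\leq s .
\end{equation}

\section{The delayed Euler equations}\label{delaysec}

In this section we define the approximate problem, state three results about it, and deduce Theorem \ref{main}. A constant is called \emph{admissible} if it depends only on the quantities on which $T$ is allowed to depend. We write $C_*$ for constants that may depend on the data in any way, but not on the parameters $\eta,\ve$ below. Fix a smooth function $\chi$ on $\R$ that equals $1$ on $(-\infty,1/2]$ and $0$ on $[1,\infty)$.

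\subsection{The initial layer}
The following is proved in Appendix \ref{dataapp}.

\begin{prop}\label{layer}
There is an admissible $K_0$ such that for all sufficiently small $\eta>0$ there are $\hm\in C^\infty(\oO)$ and $\hx,\hV,\hh\in C^\infty(\R\times\oO)$, with $D_t\hx=\hV$ and $\hh|_{\pa\Omega}=0$, for which the following hold when $|t|\leq\eta$.
\begin{enumerate}
\item[(i)] $\|(\hx,\hV,\hh)(t)-(x_0,V_0,h_0)\|_{C^1}+\|\hm-m\|_{L^\infty}\leq C_*\eta$.
\item[(ii)] $\|\hx\|_{s+1}+\|(\hV,\hh)\|_s+\|\hm\|_{H^s}$ is at most $K_0$ for $s=r-1$, and at most $C_*$ for $s=r$.
\item[(iii)] With $\nabla$ formed from $\hx$, the errors
\[
E_1=D_t\hV+\nabla\hh-G[\hx,\hm],\qquad E_2=\sigma(\hh)D_t\hh+\div\hV
\]
satisfy $\|\chi(t/\eta)(E_1,E_2)\|_j\leq C_*\eta^{r-1-j}$ for $0\leq j\leq r$.
\end{enumerate}
\end{prop}

\subsection{The delayed problem}
For $0<\ve\leq\eta/2$ write $u^-(t)=u(t-\ve)$, and consider for $t\geq0$ the system
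\begin{align}
D_tx-\ve\Delta_Rx&=V^-+f_0,\label{d1}\\
D_tV+\nabla h&=G[x,\hm]+f_1,\label{d2}\\
\sigma(h^-)D_th+\div V&=f_2,\qquad h|_{\pa\Omega}=0,\label{d3}
\end{align}
with the sources
\[
f_0=\chi(t/\eta)\big(\hV-\hV^--\ve\Delta_R\hx\big),\qquad f_1=\chi(t/\eta)E_1,\qquad
f_2=\chi(t/\eta)\big(E_2+(\sigma(\hh^-)-\sigma(\hh))D_t\hh\big).
\]
By a \emph{solution} we mean a smooth one that equals $(\hx,\hV,\hh)$ for $-\ve\leq t\leq\eta/2$, and for which each $x(t,\cdot)$ is an embedding of $\oO$ with $\kappa>0$. The sources are chosen so that $(\hx,\hV,\hh)$ is a solution on $[0,\eta/2]$.

For fixed $\eta$, both $f_0$ and $f_2-\chi(t/\eta)E_2$ are $O(\ve)$ in every $C^k$ norm. We may therefore fix $\ve=\ve(\eta)$ so small that, with $f=(f_1,f_2)$,
\begin{equation}\label{sources}
\|f_0\|_{r+1}\leq\ve^{1/2},\qquad \|f\|_j\leq C_*\eta^{r-1-j}\quad(j\leq r),\qquad f=0\ \text{ for }t\geq\eta .
\end{equation}
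The next two results are proved in Sections \ref{existsec} and \ref{energysec}.

\begin{prop}\label{steps}
Solutions of \eqref{d1}--\eqref{d3} are unique. Given a solution on $[0,t_0)$, where $t_0\geq\eta/2$, the map $x$ extends to a smooth solution of \eqref{d1} on $[0,t_0+\ve)$. The whole solution extends to every interval $[0,t_1]$, $t_1<t_0+\ve$, on which $x(t,\cdot)$ is an embedding with $\kappa>0$.
\end{prop}

\begin{theorem}\label{energy}
Let $s\geq7$, $K\geq1$ and $T\leq1$, and let $(x,V,h)$ be a solution of \eqref{d1}--\eqref{d3} on $[0,T]$. Suppose that
\begin{equation}\label{H1}
{\sup}_{\,-\ve\leq t\leq0}\big(\|x\|_{s+1}+\|(V,h)\|_s\big)+\|\hm\|_{H^s}\leq K,\qquad
{\sup}_{\,0\leq t\leq T}\|f\|_{s-1}+\int_0^T\|f\|_s\,dt\leq K,
\end{equation}
that $\|f_0\|_{s+1}\leq\ve^{1/2}$, and that for $0\leq t\leq T$
\begin{equation}\label{H2}
\|(x,V,h)\|_{s-1}\leq K,\qquad |x(t,y)-x(t,y')|\geq K^{-1}|y-y'|,\qquad -\pa_\nu h\geq K^{-1}\ \text{ on }\pa\Omega .
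\end{equation}
Then $\|(x,V,h)\|_s\leq C$ on $[0,T]$, where $C$ depends only on $K,s,\gamma$ and $\sigma$.
\end{theorem}

\subsection{Existence on a fixed time interval}

\begin{proof}[Proof of Theorem \ref{main}]
First take $s=r-1$. By Proposition \ref{layer} and \eqref{sources}, there is an admissible $K$ with the following properties for all small $\eta$. The bounds \eqref{H1} hold, and the three inequalities in \eqref{H2} hold on $[0,\eta/2]$ with the better constants $K-1$, $2/K$ and $2/K$.

Let $T_*\geq\eta/2$ be the supremum of the times $t_0\leq1$ such that a solution exists and satisfies \eqref{H2} on $[0,t_0]$. Theorem \ref{energy} gives an admissible $C_1$ with
\begin{equation}\label{low}
\|(x,V,h)\|_{r-1}\leq C_1\qquad\text{on }[0,T_*).
\end{equation}
This bounds $D_t(x,V,h)$ in $\|\cdot\|_{r-2}$, and hence in $C^1(\oO)$. So there is an admissible $T\in(0,1)$ such that for $t<\min(T,T_*)$ the inequalities \eqref{H2} hold with the constants $K-\frac12$, $\frac3{2K}$ and $\frac3{2K}$, and $h$ stays in the region where $\sigma$ was not modified.

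Suppose that $T_*\leq T$. By Proposition \ref{steps}, $x$ extends smoothly past $T_*$. It remains an embedding with $\kappa>0$ a little beyond $T_*$, so the whole solution extends. By continuity \eqref{H2} continues to hold a little beyond $T_*$, a contradiction. Hence $T_*>T$.

Now apply Theorem \ref{energy} on $[0,T]$ with $s=r$ and with $K$ replaced by a large $C_*$. Its hypotheses follow from Proposition \ref{layer}(ii), \eqref{sources} and \eqref{low}; note that $\int\|f\|_r\,dt\leq\eta\cdot C_*\eta^{-1}$. We obtain
\[
\|(x,V,h)\|_r\leq C_*\qquad\text{on }[0,T].
\]
By the Arzel\`a--Ascoli theorem the solutions converge in $C^1([0,T]\times\oO)$ along a sequence $\eta\to0$. The limit is bounded in $H^r$ at every time, by weak compactness. The terms $f_0$, $f$, $\ve\Delta_Rx$, $V-V^-$ and $h-h^-$ tend to zero uniformly. The fields $G[x,\hm]$ converge by dominated convergence, thanks to the second inequality in \eqref{H2}. Thus the limit solves \eqref{lag} with data $(x_0,V_0,h_0)$.

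The same inequality shows that the limit $x(t,\cdot)$ is a diffeomorphism onto its image, which we call $\overline\D_t$. Since $r\geq3$, its inverse is in $H^r$ and composition with the inverse preserves $H^r$. This gives the stated regularity of $V$ and $\rho$ on $\D_t$.
\end{proof}

\section{Elliptic estimates}\label{ellsec}

Let $x$ be smooth and satisfy \eqref{xbound}. We first note that
\begin{equation}\label{comm}
\|[\FD^n,\nabla]u\|_{L^2}\lesssim(1+\|x\|_j)\|u\|_{j-1},\qquad n<j\leq s .
\end{equation}
Indeed, the commutator consists of $A[\FD^n,\pa_y]u$, which has order at most $n$ in $u$, and of terms $\FD^kA\,\FD^{n-k}\pa_yu$ with $k\geq1$. If $k\leq s-4$, then $\FD^kA$ is bounded. Otherwise $k\geq4$, so $\|\FD^{n-k}\pa_yu\|_{L^\infty}\lesssim\|u\|_n$, and we use \eqref{coeff}.

To keep track of the number of derivatives that are not tangential, set
\[
[u]_{j,l}={\sum}_{|I|\leq j-l}\|Z^Iu\|_{H^l},\qquad 0\leq l\leq j .
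\]
The norm $\|u\|_j$ is equivalent to $\sum_l[u]_{j,l}$.

\begin{lemma}\label{hodge}
For a function $q$, a vector field $u$, and $1\leq l\leq j\leq s$,
\begin{align}
[q]_{j,l}&\lesssim[\nabla q]_{j-1,l-1}+(1+\|x\|_j)\|q\|_{j-1},\label{grad}\\
[u]_{j,l}&\lesssim[\div u]_{j-1,l-1}+[\curl u]_{j-1,l-1}+[u]_{j,l-1}+(1+\|x\|_j)\|u\|_{j-1}.\label{divcurl}
\end{align}
\end{lemma}

\begin{proof}
Let $w$ be a vector field. Where $|y|\geq1/2$ we have $\nabla_iw=b_i\pa_\nu w+O(|Rw|)$, with $b=\nabla|y|$ and $|b|\gtrsim1$. Since $|b|^2\pa_\nu w=(b\cdot\pa_\nu w)b-b\times(b\times\pa_\nu w)$, it follows that
\begin{equation}\label{radial}
\pa_\nu w=c_1\div w+c_2\curl w+c_3Rw,\qquad |y|\geq1/2,
\end{equation}
where the matrices $c_i$ are smooth functions of $(y,\pa_yx)$. In the interior, take $\zeta\in C_c^\infty(\Omega)$ equal to $1$ for $|y|\leq1/2$. Integration by parts gives $\int|\nabla(\zeta w)|^2\kappa\,dy=\int(|\div(\zeta w)|^2+|\curl(\zeta w)|^2)\kappa\,dy$. Together these yield
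\[
\|\pa_yw\|_{L^2}\lesssim\|\div w\|_{L^2}+\|\curl w\|_{L^2}+\|Rw\|_{L^2}+\|w\|_{L^2}.
\]
Apply this to $w=\pa_y^\beta Z^Iu$ with $|\beta|\leq l-1$ and $|I|\leq j-l$. We have $\|Rw\|_{L^2}\lesssim[u]_{j,l-1}$, and \eqref{comm} lets us commute $\pa_y^\beta Z^I$ with $\div$ and $\curl$. This proves \eqref{divcurl}. The estimate \eqref{grad} follows in the same way from $|\pa_yw|\lesssim|\nabla w|$.
\end{proof}

\section{Estimates for the gravitational field}\label{gravsec}

\begin{theorem}\label{gravity}
Let $x$ and $m$ be smooth, with $x(t,\cdot)$ an embedding of $\oO$ and $\kappa>0$. Then $G=G[x,m]$ is smooth up to the boundary, and
\begin{equation}\label{Geq}
\div G=\gamma m/\kappa,\qquad\curl G=0 .
\end{equation}
At any time at which \eqref{xbound} holds and $\|m\|_{H^s}\leq K$, we have
\begin{equation}\label{Gest}
\|G\|_j\lesssim1+\|x\|_j,\qquad 0\leq j\leq s .
\end{equation}
\end{theorem}

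\begin{proof}
In Eulerian variables $G=\K*\rho$, where $\rho=m/\kappa$ is extended by zero. Hence $G$ is smooth in the interior and satisfies \eqref{Geq}.

For a rotation $O$, the substitution $y'\to Oy'$ gives $G[x,m]\circ O=G[x\circ O,m\circ O]$. Differentiate in $t$ and $O$, and write $\delta u=u(y)-u(y')$. We find that $Z^IG$ is a sum of terms
\begin{equation}\label{kernel}
\int_\Omega\K^{(n)}(\delta x)\big[\delta Z^{I_1}x,\dots,\delta Z^{I_n}x\big]\,Z^Jm(y')\,dy',\qquad |I_1|+\dots+|I_n|+|J|=|I|,\quad|I_i|\geq1 .
\end{equation}
Since $|\K^{(n)}(\delta x)|\lesssim|y-y'|^{-2-n}$, these integrals converge absolutely and are continuous up to the boundary. By \eqref{radial}, \eqref{Geq} and induction on $l$, every $\pa_\nu^lZ^IG$ is continuous up to the boundary as well. So $G$ is smooth.

To estimate \eqref{kernel} we use
\begin{equation}\label{young}
\Big\|\int_\Omega\frac{|u(y')|\,dy'}{|y-y'|^2}\Big\|_{L^2}\lesssim\|u\|_{L^2},\qquad
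\Big\|\int_\Omega\frac{|\delta u|\,dy'}{|y-y'|^3}\Big\|_{L^2}\lesssim\|u\|_{H^1}.
\end{equation}
Both follow from Minkowski's inequality in the variable $z=y'-y$. For the second, note that $u(\cdot+z)-u$ has norm at most $|z|\,\|\pa_yu\|_{L^2}$ in $L^2(\Omega\cap(\Omega-z))$, because $\Omega$ is convex.

We prove \eqref{Gest} by induction on $j$. The main step is to show that
\begin{equation}\label{Gtan}
\|Z^IG\|_{L^2}\lesssim1+\|x\|_j,\qquad|I|=j .
\end{equation}
If $j\leq3$, all the $Z^{I_i}x$ are Lipschitz and $Z^Jm$ is bounded, so this is clear. Let $j\geq4$, and assign the orders $|I_i|+1$ and $|J|$ to the factors in \eqref{kernel}. Any two of these add up to at most $s+2$. By the counting rule, all the factors but the highest are Lipschitz, in the case of $x$, or bounded, in the case of $m$. Thus \eqref{young} bounds the term by $1+\|x\|_j$, unless $n=1$ and $I_1=I$.

In that case put $\xi=Z^Ix$. In Eulerian variables the term is
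\[
\int\pa_i\K(x-x')\big(\xi^i(x)-\xi^i(x')\big)\rho(x')\,dx'=\xi\cdot\nabla G-\pa_i\big(\K*(\rho\,\xi^i)\big).
\]
To see the identity, freeze $\xi(x)$ at the point of evaluation. The density $(\xi^i(x)-\xi^i)\rho$ then vanishes there to first order, so its convolution with $\K$ may be differentiated under the integral. Now $\|\nabla G\|_{L^\infty}\lesssim\|G\|_3\lesssim1$ by the induction hypothesis, and $u\mapsto\pa_i(\K*u)$ is a Fourier multiplier with bounded symbol. So this term is $O(\|\xi\|_{L^2})$ in $L^2$, which proves \eqref{Gtan}.

For $j\geq1$ we have $\|\div G\|_{j-1}\lesssim1+\|x\|_j$ by \eqref{algebra} and \eqref{coeff}, and $\|G\|_{j-1}\lesssim1$ by the induction hypothesis. Applying \eqref{divcurl} for $l=1,\dots,j$ gives \eqref{Gest}.
\end{proof}

When $Z^I=D_t^k$, the formula \eqref{kernel} makes sense as soon as $m$ is bounded and $x,\dots,D_t^kx$ are Lipschitz in $y$. Take two such pairs $(x,m)$ and $(\overline x,\overline m)$, and suppose that the second inequality in \eqref{xbound} holds along the segment from $x$ to $\overline x$. Differentiating \eqref{kernel} along the segment joining the pairs and using \eqref{young}, we get
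\begin{equation}\label{Gdiff}
\big\|D_t^k\big(G[x,m]-G[\overline x,\overline m]\big)\big\|_{L^2}\lesssim{\sum}_{i\leq k}\|D_t^i(x-\overline x)\|_{H^1}+\|m-\overline m\|_{L^2}.
\end{equation}
The constant depends on $K$, on these Lipschitz norms and on the bounds for $m$ and $\overline m$.

\section{Existence for the delayed problem}\label{existsec}

We need the following fact about a linear system on a fixed domain. Its proof is in Appendix \ref{linapp}.

\begin{lemma}\label{linear}
Let $x,\mu,g_1,g_2$ be smooth on $[0,t_1]\times\oO$, with $\kappa>0$ and $\mu>0$, and suppose that $g_1,g_2$ vanish near $t=0$. Then
\[
D_tV+\nabla h=g_1,\qquad\mu D_th+\div V=g_2,\qquad h|_{\pa\Omega}=0
\]
has a unique smooth solution with zero initial data. It vanishes on any interval $[0,t']$ on which $g_1,g_2$ vanish.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{steps}]
The functions $V^-$ and $h^-$ are known and smooth on $[0,t_0+\ve)$. For $x-\hx$, equation \eqref{d1} is the heat equation on each sphere $|y|=\text{const}$, with zero data and a smooth source that vanishes on $[0,\eta/2]$. The heat semigroup $e^{t\Delta_R}$ is an average of rotations of $\Omega$, so it is a contraction on every $H^k$. Duhamel's formula therefore gives a unique smooth solution on $[0,t_0+\ve)$.

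On $[0,t_1]$ the field $G[x,\hm]$ is smooth by Theorem \ref{gravity}. For $(V-\hV,h-\hh)$, the equations \eqref{d2}--\eqref{d3} form the system of Lemma \ref{linear}, with $\mu=\sigma(h^-)$ and with smooth sources that vanish on $[0,\eta/2]$. That lemma gives the extension. Since each step has a unique solution, so does the whole problem.
\end{proof}

\section{Uniform energy estimates}\label{energysec}

In this section we prove Theorem \ref{energy}. Put
\[
M(t)=1+{\sup}_{\,-\ve\leq\tau\leq t}\|(x,V,h)(\tau)\|_s,\qquad
Q(t)=1+\int_0^t(1+\|f\|_s)M^2\,d\tau .
\]
We will show that $\|(x,V,h)(t)\|_s^2\lesssim Q(t)$. Since $Q$ is increasing, this gives $M^2\lesssim Q$. The theorem then follows from Gr\"onwall's inequality and \eqref{H1}.

We abbreviate $P=M+\|D_tx\|_s+\|f\|_s$, and write $O(P)$ for a function on $\Omega$ whose $L^2$ norm is $\lesssim P$. Derivatives of $x,V,h$ of order at most $4$ are bounded, by \eqref{H1} and \eqref{H2}.

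\subsection{The flow map}
For $j\leq s$, apply $D_t^j$ to \eqref{d1} and take the $H^{s-j}$ inner product with $D_t^{j+1}x$. Summing over $j$ gives
\[
\|D_tx\|_s^2+\frac\ve2\frac d{dt}\|Rx\|_s^2\leq\|V^-+f_0\|_s\|D_tx\|_s\lesssim M\|D_tx\|_s .
\]
We integrate, and use $\|x(0)\|_{s+1}\leq K$ and $\|x(t)\|_s\leq K+\int_0^t\|D_tx\|_s\,d\tau$. The result is
\begin{equation}\label{xest}
\|x(t)\|_s^2+\ve\|Rx(t)\|_s^2+\int_0^t\|D_tx\|_s^2\,d\tau\lesssim Q(t).
\end{equation}
Since $\int\|f\|_s\,dt\leq K$, it follows that
\begin{equation}\label{Pest}
\int_0^tMP\,d\tau+\Big(\int_0^tP\,d\tau\Big)^2\lesssim Q(t).
\end{equation}

\subsection{Tangential derivatives}
Let $|I|=s$, and let $u$ be $h$ or a component of $V$. Iterating the identity
\begin{equation}\label{Zcomm}
Z\nabla_iu=\nabla_iZu-(\nabla_iZx^k)\nabla_ku
\end{equation}
gives
\begin{equation}\label{ZI}
Z^I\nabla_iu=\nabla_iZ^Iu-(\nabla_iZ^Ix^k)\nabla_ku+O(M).
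\end{equation}
Indeed, the omitted terms are products $\nabla Z^{I_1}x\cdots\nabla Z^{I_n}x\,\nabla Z^Ju$ in which the lengths of the multi-indices add up to $s$ and are each less than $s$. The counting rule applies to them. It also gives $Z^I(\sigma(h^-)D_th)=\sigma(h^-)D_tZ^Ih+O(M)$.

If $Z^I$ contains $D_t$, then $\nabla Z^Ix=O(P)$, and we set $\xi=0$. Otherwise $Z^I=R^I$ consists of rotations, and we set $\xi=R^Ix$. Define the good unknowns
\[
W=Z^IV-\xi\cdot\nabla V,\qquad H=Z^Ih-\xi\cdot\nabla h .
\]
In both cases \eqref{ZI} becomes $Z^I\nabla u=\nabla(Z^Iu-\xi\cdot\nabla u)+O(P)$, and $D_t(\xi\cdot\nabla u)=O(P)$. Moreover $Z^IG=O(M)$ by \eqref{Gest}. Applying $Z^I$ to \eqref{d2} and \eqref{d3} therefore gives
\[
D_tW+\nabla H=O(P),\qquad\sigma(h^-)D_tH+\div W=O(P).
\]
On $\pa\Omega$ define
\[
N_i=\kappa\nabla_i|y|,\qquad a=-\pa_\nu h/\kappa\gtrsim1,\qquad\psi=\xi\cdot N .
\]
Since $h$ vanishes on $\pa\Omega$, there we have $Z^Ih=0$ and $\nabla h=-aN$. Hence $H=a\psi$. By the divergence theorem, and since $W,H=O(M)$,
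\begin{equation}\label{interior}
\frac12\frac d{dt}\int_\Omega\big(|W|^2+\sigma(h^-)H^2\big)\kappa\,dy\leq-\int_{\pa\Omega}a\psi\,W\cdot N\,dS+CMP .
\end{equation}

\subsection{The boundary term}
The boundary integral vanishes if $\xi=0$, so let $Z^I=R^I$. By \eqref{Zcomm} we have $D_tN_i=(\div D_tx)N_i-(\nabla_iD_tx^k)N_k$. By \eqref{d1} we have $V=D_tx-\ve\Delta_Rx+(V-V^-)-f_0$. Together these give
\begin{equation}\label{flux}
W\cdot N=D_t\psi-\psi\div D_tx+\big(\xi\cdot\nabla(D_tx-V)\big)\cdot N-\ve N\cdot\Delta_R\xi+N\cdot R^I(V-V^--f_0).
\end{equation}
We multiply by $-a\psi$ and integrate over $\pa\Omega$, one term at a time.

The first two terms give $-\frac12\frac d{dt}\int a\psi^2\,dS$, up to an error bounded by $C|\psi|_\pa^2$.

For the third term, note that $D_tx-V=\ve\Delta_Rx-(V-V^-)+f_0$, so $|\nabla(D_tx-V)|\lesssim\ve^{1/2}$. Its contribution is at most $C\ve^{1/2}|\xi|_\pa|\psi|_\pa$.

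For the fourth term we use the identity
\[
N\cdot\Delta_R\xi=R_i\big(R_i\psi-2\xi\cdot R_iN\big)+\xi\cdot\Delta_RN .
\]
Integration by parts gives, for some $c>0$,
\[
\ve\int_{\pa\Omega}a\psi\,N\cdot\Delta_R\xi\,dS\leq-c\,\ve|R\psi|_\pa^2+C\ve\big(|R\psi|_\pa+|\psi|_\pa\big)\big(|\psi|_\pa+|\xi|_\pa\big).
\]

In the last term, $f_0$ contributes at most $C|\psi|_\pa$. To handle the delay, write $R^I=R_iR^J$. We have $\|V-V^-\|_{H^{s-1}}\leq\ve M$ and $\|V-V^-\|_{H^s}\leq2M$, so \eqref{trace} gives $|R^J(V-V^-)|_\pa\lesssim\ve^{1/2}M$. Integrating $R_i$ by parts,
\[
\Big|\int_{\pa\Omega}a\psi\,N\cdot R^I(V-V^-)\,dS\Big|\lesssim\big(|R\psi|_\pa+|\psi|_\pa\big)\,\ve^{1/2}M .
\]

All the errors are thus bounded by $C(\ve^{1/2}|R\psi|_\pa+|\psi|_\pa)(|\psi|_\pa+\ve^{1/2}|\xi|_\pa+M)$. By Cauchy's inequality, the part containing $R\psi$ is absorbed by $-c\,\ve|R\psi|_\pa^2$. Hence, for either kind of $Z^I$, the energy
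\[
\E=\frac12\int_\Omega\big(|W|^2+\sigma(h^-)H^2\big)\kappa\,dy+\frac12\int_{\pa\Omega}a\psi^2\,dS
\]
satisfies
\[
\frac{d\E}{dt}\lesssim\E+\ve|\xi|_\pa^2+MP .
\]
By \eqref{trace} and \eqref{xest} we have $\ve|\xi|_\pa^2\lesssim\ve\|Rx\|_s^2\lesssim Q$, and by \eqref{H1} we have $\E(0)\lesssim1$. Gr\"onwall's inequality and \eqref{Pest} give $\E\lesssim Q$. Finally, $Z^I(V,h)$ differs from $(W,H)$ by $O(\|x\|_s)$, and the derivatives of lower order are bounded by \eqref{H2}. We conclude that
\begin{equation}\label{tanest}
[(V,h)]_{s,0}^2\lesssim Q .
\end{equation}

\subsection{The curl and the normal derivatives}
Take the curl of \eqref{d2}. By \eqref{Zcomm} and $\curl G=0$, the field $D_t\curl V$ equals $\curl f_1$ plus a bilinear expression in $\nabla D_tx$ and $\nabla V$. By \eqref{comm} and \eqref{H1}, $\|\curl f_1\|_{s-1}\lesssim P$.

Now apply up to $s-1$ derivatives to the bilinear expression. We get products of derivatives of $x$ and $V$ in which any two orders add up to at most $s+2$. The only factor that can have order $s+1$ is $\FD^{s-1}\pa_yD_tx$, which is $O(\|D_tx\|_s)$. The counting rule gives $\|D_t\curl V\|_{s-1}\lesssim P$, and so by \eqref{Pest}
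\begin{equation}\label{curlest}
\|\curl V\|_{s-1}^2\lesssim Q .
\end{equation}

Let $1\leq l\leq s$. We solve \eqref{d2} for $\nabla h$ and \eqref{d3} for $\div V$. The norms $\|G\|_{s-1}$ and $\|f\|_{s-1}$ are bounded. The commutator $[\FD^n,\sigma(h^-)]D_th$, $n\leq s-1$, is bounded in $L^2$ by the counting rule, since its factors have order at most $s-1$. Hence
\[
[\nabla h]_{s-1,l-1}+[\div V]_{s-1,l-1}\lesssim[(V,h)]_{s,l-1}+1 .
\]
Lemma \ref{hodge} now gives
\[
[(V,h)]_{s,l}\lesssim[(V,h)]_{s,l-1}+\|\curl V\|_{s-1}+1+\|x\|_s .
\]
By induction on $l$, using \eqref{xest}, \eqref{tanest} and \eqref{curlest}, we obtain $\|(x,V,h)\|_s^2\lesssim Q$. This completes the proof of Theorem \ref{energy}.\qed

\appendix

\section{Construction of the initial layer}\label{dataapp}

Here we prove Proposition \ref{layer}. The implicit constants are of type $C_*$.

\subsection{Smoothing operators}
Define $S_\eta u$ by extending $u$ to $\R^3$ with an operator bounded on all $H^n$, applying the Fourier multiplier $\chi(\eta|D|)$, and restricting to $\Omega$. Then
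\begin{equation}\label{smooth}
\|S_\eta u\|_{H^j}\lesssim\eta^{n-j}\|u\|_{H^n}\quad(j\geq n),\qquad
\|u-S_\eta u\|_{H^j}\lesssim\eta^{n-j}\|u\|_{H^n}\quad(j\leq n).
\end{equation}
For $u\in H^n\cap H^1_0$ we use instead
\[
S^0_\eta u(y)=S_\eta u(y)-\chi\big((1-|y|)/\eta\big)\,(S_\eta u)(y/|y|),
\]
which is smooth and vanishes on $\pa\Omega$. Apply \eqref{trace} to $R^I(S_\eta u-u)$ if $|I|<n$, and to $R^IS_\eta u$ if $|I|\geq n$. This gives $|R^IS_\eta u|_\pa\lesssim\eta^{n-|I|-1/2}\|u\|_{H^n}$ for all $I$. The correction term is supported in a layer of width $\eta$, so its $H^j$ norm is $\lesssim\eta^{n-j}\|u\|_{H^n}$ for every $j$. Thus $S^0_\eta$ also satisfies \eqref{smooth}.

\subsection{The Taylor coefficients}
We claim that for $k\leq r-1$
\begin{equation}\label{jetreg}
V_k,h_k\in H^{r-k},\qquad\text{and }\|(V_k,h_k)\|_{H^{r-1-k}}\text{ has an admissible bound.}
\end{equation}
This holds for $k=0$. Suppose that it holds up to some $k\leq r-2$. Then $x_i\in H^{r+1-i}\subset H^3$ for $i\leq k$, so these coefficients are Lipschitz. The right-hand sides in \eqref{jets} can be computed from the Taylor polynomials of $x,V,h$ of degree $k$. At $t=0$ these polynomials have finite norm $\|\cdot\|_r$ and admissibly bounded norm $\|\cdot\|_{r-1}$. By \eqref{algebra}, the terms $D_t^k\nabla h$ and $D_t^k(\sigma(h)^{-1}\div V)$ at $t=0$ lie in $H^{r-1-k}$, with an admissible bound in $H^{r-2-k}$.

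For the gravitational term, apply $S_\eta$ to $m$ and to the polynomial for $x$, and use \eqref{Gest} with $j=s=r-1$ at $t=0$. Letting $\eta\to0$ with the help of \eqref{Gdiff}, we get an admissible bound for $D_t^kG|_{t=0}$ in $H^{r-1-k}$. This proves \eqref{jetreg}.

\subsection{The approximate solution}
Using \eqref{compat2}, define
\[
\hx=\sum_{k\leq r}\frac{t^k}{k!}S_\eta x_k,\qquad
\hV=\sum_{k\leq r-1}\frac{t^k}{k!}S_\eta V_k,\qquad
\hh=\sum_{k\leq r-1}\frac{t^k}{k!}S^0_\eta h_k,\qquad\hm=S_\eta m .
\]
Then $D_t\hx=\hV$ and $\hh|_{\pa\Omega}=0$. We have $x_k\in H^{r+1-k}$ and $V_k,h_k\in H^{r-k}$. For $|t|\leq\eta$, each power of $t$ pays for one derivative in \eqref{smooth}, so
\begin{equation}\label{hatbounds}
\|\hx\|_{r+1}+\|(\hV,\hh)\|_r+\|\hm\|_{H^r}\lesssim1,\qquad\|(\hV,\hh)\|_{r+1}\lesssim\eta^{-1}.
\end{equation}
This is (ii) for $s=r$, and with \eqref{smooth} it implies (i). It also shows that for $s=r-1$ the quantity in (ii) is within $C_*\eta$ of its value for the unsmoothed coefficients at $t=0$. That value has an admissible bound by \eqref{jetreg}, so (ii) holds for small $\eta$.

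It remains to prove (iii). Let $E=(E_1,E_2)$. By \eqref{hatbounds}, \eqref{algebra} and \eqref{Gest},
\begin{equation}\label{Etop}
\|E\|_{r-1}\lesssim1,\qquad\|E\|_r\lesssim\eta^{-1},\qquad|t|\leq\eta .
\end{equation}
We claim that
\begin{equation}\label{Ejet}
\|D_t^kE(0)\|_{L^2}\lesssim\eta^{r-1-k},\qquad k\leq r-1 .
\end{equation}
For $k=r-1$ this is part of \eqref{Etop}. Let $k\leq r-2$. If the smoothing operators are removed from the definition of $(\hx,\hV,\hh,\hm)$, then $D_t^kE(0)$ becomes zero, by \eqref{jets}. By \eqref{smooth}, removing them changes $(\hx,\hV,\hh)$ at $t=0$ by $\lesssim\eta^{r-1-k}$ in the norm $\|\cdot\|_{k+1}$, and changes $\hm$ by $\lesssim\eta^r$ in $L^2$.

Apart from $G$, the error is a smooth function of $(\hx,\hV,\hh)$ and their first derivatives. These are bounded in $\|\cdot\|_{r-1}$ at $t=0$, with or without smoothing. By the fundamental theorem of calculus and \eqref{algebra}, this part of the error changes by $\lesssim\eta^{r-1-k}$ in $\|\cdot\|_k$. The change in $D_t^kG$ has the same bound in $L^2$, by \eqref{Gdiff}. This proves \eqref{Ejet}.

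For $|t|\leq\eta$ and $j\leq r$, Taylor's formula with \eqref{Etop} and \eqref{Ejet} gives $\|D_t^jE\|_{L^2}\lesssim\eta^{r-1-j}$. By \eqref{Etop} we also have $\|D_t^jE\|_{H^{r-j}}\lesssim\eta^{-1}$. Interpolating,
\[
\|D_t^jE\|_{H^l}\lesssim\eta^{r-1-j-l},\qquad j+l\leq r .
\]
Each derivative of $\chi(t/\eta)$ also costs one factor $\eta^{-1}$, so (iii) follows.\qed

\section{Existence for the linear system}\label{linapp}

\begin{proof}[Proof of Lemma \ref{linear}]
Put $w^a=\kappa A^a_iV^i$, so that $\kappa\div V=\div_yw$. Multiply the first equation by $(\pa_yx)^T$ and the second by $\kappa$. The system becomes
\begin{equation}\label{flat}
BD_tw+B_1w+\pa_yh=\widetilde g_1,\qquad\kappa\mu D_th+\div_yw=\widetilde g_2,\qquad h|_{\pa\Omega}=0 .
\end{equation}
Here $B=\kappa^{-1}(\pa_yx)^T\pa_yx$ is positive definite, and all coefficients and sources are smooth. Pairing with $(w,h)$ gives the usual $L^2$ estimate, which proves uniqueness and the last assertion.

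For existence, take an increasing sequence of finite dimensional spaces $X_n\subset H^1_0$ whose union is dense. Look for $(w,h)$ in $L^2\times X_n$, imposing the first equation exactly and the second in the weak form
\[
(\kappa\mu D_th,\varphi)-(w,\pa_y\varphi)=(\widetilde g_2,\varphi),\qquad\varphi\in X_n .
\]
This is a linear ODE in a Banach space. Its solution with zero data is smooth in $t$ and vanishes near $t=0$. Differentiate $j$ times in $t$ and pair with $D_t^j(w,h)$. The terms containing $\pa_y$ cancel, so Gr\"onwall's inequality and induction on $j$ bound every $D_t^j(w,h)$ in $L^2$, uniformly in $n$. The first equation then bounds every $D_t^j\pa_yh$. A weak limit solves \eqref{flat}, with $w\in C^\infty([0,t_1];L^2)$ and $h\in C^\infty([0,t_1];H^1_0)$.

To obtain regularity in $y$, solve the first equation as an ODE for $w$:
\[
w(t)=w_*(t)-\int_0^tY(t,\tau)\,\pa_yh(\tau)\,d\tau ,
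\]
where $w_*$ and the matrix $Y$ are smooth in all variables and $Y(t,t)=B(t)^{-1}$. Inserting this into the time derivative of the second equation gives
\[
\div_y\big(B^{-1}\pa_yh\big)(t)+\int_0^t\div_y\big(\pa_tY(t,\tau)\,\pa_yh(\tau)\big)\,d\tau=D_t(\kappa\mu D_th)+\text{a smooth function}.
\]
By elliptic theory \cite[Sections 6.2 and 6.3]{E}, for each $k\geq0$ the operator $\div_y(B(t)^{-1}\pa_y\,\cdot\,)$ is an isomorphism from $H^{k+1}\cap H^1_0$ onto $H^{k-1}$. It depends smoothly on $t$.

Suppose that $h\in C^\infty([0,t_1];H^{k-1})$ for some $k\geq1$, and regard the right-hand side above as given. After inverting the elliptic operator we have a Volterra equation of the second kind in $H^{k+1}\cap H^1_0$, with smooth kernel and smooth right-hand side. It has a solution in $C^\infty([0,t_1];H^{k+1}\cap H^1_0)$, which equals $h$ by uniqueness for the same equation in $H^1_0$. By induction $h$ is smooth, and hence so is $w$.
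\end{proof}

\begin{thebibliography}{99}

\bibitem{A} S.~Alinhac. Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels. \emph{Comm. Partial Differential Equations}, 14:173--230, 1989.

\bibitem{CKN} L.~Caffarelli, R.~Kohn, and L.~Nirenberg. Partial regularity of suitable weak solutions of the Navier--Stokes equations. \emph{Comm. Pure Appl. Math.}, 35:771--831, 1982.

\bibitem{CL} D.~Christodoulou and H.~Lindblad. On the motion of the free surface of a liquid. \emph{Comm. Pure Appl. Math.}, 53:1536--1602, 2000.

\bibitem{CHS} D.~Coutand, J.~Hole, and S.~Shkoller. Well-posedness of the free-boundary compressible 3-D Euler equations with surface tension and the zero surface tension limit. arXiv:1208.2726.

\bibitem{CS} D.~Coutand and S.~Shkoller. Well-posedness of the free-surface incompressible Euler equations with or without surface tension. \emph{J. Amer. Math. Soc.}, 20:829--930, 2007.

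\bibitem{E} L.~C. Evans. \emph{Partial Differential Equations}. American Mathematical Society, second edition, 2010.

\bibitem{GL} D.~Ginsberg and H.~Lindblad. On the local well-posedness for the relativistic Euler equations for a liquid body. arXiv:2109.01899.

\bibitem{GLL} D.~Ginsberg, H.~Lindblad, and C.~Luo. Local well-posedness for the motion of a compressible, self-gravitating liquid with free surface boundary. arXiv:1902.08600.

\bibitem{GW} X.~Gu and Y.~Wang. On the construction of solutions to the free-surface incompressible ideal magnetohydrodynamic equations. arXiv:1609.07013.

\bibitem{L05} H.~Lindblad. Well posedness for the motion of a compressible liquid with free surface boundary. \emph{Comm. Math. Phys.}, 260:319--392, 2005.

\bibitem{LZ} C.~Luo and J.~Zhang. Local well-posedness for the motion of a compressible gravity water wave with vorticity. arXiv:2109.02822.

\bibitem{LZ26} T.~Luo and R.~Zhang. Hadamard local well-posedness for compressible liquids with a free surface. arXiv:2609.40163.

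\bibitem{MR} N.~Masmoudi and F.~Rousset. Uniform regularity and vanishing viscosity limit for the free surface Navier--Stokes equations. arXiv:1202.0657.

\bibitem{N08} K.~H. Nordgren. \emph{Well-posedness for the equations of motion of an inviscid, incompressible, self-gravitating fluid with free boundary}. PhD thesis, University of California, San Diego, 2008.

\bibitem{T09} Y.~Trakhinin. Local existence for the free boundary problem for nonrelativistic and relativistic compressible Euler equations with a vacuum boundary condition. \emph{Comm. Pure Appl. Math.}, 62:1551--1594, 2009.

\bibitem{WX} Y.~Wang and Z.~Xin. Global well-posedness of free interface problems for the incompressible inviscid resistive MHD. arXiv:2009.11636.

\end{thebibliography}

\end{document}
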